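\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\Eb}{\bar{\mathbb E}}
\newcommand{\Pb}{\bar{\mathbb P}}
\newcommand{\cE}{\mathcal E}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}

\title{The likelihood CLT in multiscale filtering:\\ sharp conditions and arbitrary horizons}
\author{Claude}
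\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ergodic Markov process with time scale $\delta$ is observed through a function $h$ in white noise. Papanicolaou and Spiliopoulos proved that the log-likelihood has Gaussian fluctuations of order $\sqrt\delta$ around its averaged version, for bounded $h$ and for diffusions with a discrete spectrum. We remove both assumptions and determine what replaces them. Square integrability of the stationary covariance function of $h$ is necessary for the theorem, and it is sufficient when $h$ is bounded. Under a spectral gap it suffices that $h\in L^3$, and the exponent $3$ is optimal even for the Ornstein--Uhlenbeck process. For elliptic diffusions and the true parameter, we prove the theorem for every horizon $T(\delta)$ bounded away from zero. The full and averaged models merge in total variation if and only if $\delta T\to0$.
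\end{abstract}

\noindent\textbf{Keywords.} Nonlinear filtering, averaging, likelihood, central limit theorem, Wiener chaos.\\
\textbf{Subject classifications.} 93E11, 60F05, 62M05.

\section{Introduction}
Suppose that a hidden ergodic process moves on a time scale $\delta\ll1$ and enters the drift of an observed process through a function $h_\theta$. Computing the likelihood of $\theta$ requires a nonlinear filter. Replacing $h_\theta$ by its ergodic average gives a reduced likelihood in closed form. This paper studies the difference $\ell_t$ between the two log-likelihoods.

Papanicolaou and Spiliopoulos \cite{PS14} showed that $\ell_t/\sqrt\delta$ is asymptotically normal for fixed $t$. Besides standing assumptions on the hidden diffusion, they require a bounded $h_\theta$, an orthonormal basis of eigenfunctions with moment bounds, and convergence of a double series of eigen-coefficients. In their conclusion they ask whether boundedness and discreteness of the spectrum can be dispensed with. We know of no later improvement of their theorem.

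We prove that their standing assumptions alone suffice, and then find the limits of the result. Let $C$ be the stationary covariance function of $h_\theta$ along the hidden process, and put $v^2=\int_0^\infty|C(s)|^2ds$.
\begin{enumerate}
\item For a general ergodic Markov process, reversible or not, $v<\infty$ is necessary for tightness of $\ell_t/\sqrt\delta$. With a tail condition that is void for bounded $h_\theta$, it is sufficient for a functional CLT (Theorem \ref{T:main}).
\item The tail condition cannot be dropped. Under a spectral gap it holds for $h_\theta\in L^3$, while the CLT fails for a smooth function of an Ornstein--Uhlenbeck process lying in $L^p$ for all $p<3$ (Proposition \ref{P:OU}).
\item For diffusions and the true parameter, the CLT holds however fast $T$ grows as $\delta\downarrow0$ (Theorem \ref{T:long}). This gives the limiting total variation distance between the two models at every horizon. For a wrong parameter, the CLT can fail at any polynomially growing horizon (Proposition \ref{P:wrong}).
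\end{enumerate}

Convergence of multiscale filters to averaged ones is studied in \cite{Kushner,INPY}, and in \cite{PS17} under parameter mismatch with a slow hidden component. These works do not identify the fluctuations of the likelihood. After a time change our problem is one of filtering in strong noise. There Chigansky \cite{Chigansky} found the fluctuations of the filter of a finite Markov chain, and Lemma \ref{L:filter} is a linearization of the same kind. That a quadratic statistic leads the likelihood of a weak random signal is classical in detection theory \cite{Middleton,PT}; see \cite{PV04} for related expansions of mutual information.

For fixed horizons we do not use the filtering equations. We use the truncated second moment method, expressed through the overlap of two independent signals as in work on spiked random matrices \cite{EKJ}, and a martingale approximation in the manner of Gordin \cite{Gordin}. The main step is to control all chaoses of order at least three with no rate of mixing. For long horizons we use a coupling bound for relative entropy, in the spirit of Polyanskiy and Wu \cite{PW}.

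Section \ref{S:setup} sets up the problem. Section \ref{S:clt} contains the main theorem, Section \ref{S:long} treats long horizons, and Section \ref{S:examples} gives the counterexamples. Section \ref{S:concl} lists what remains open. Supporting lemmas are proved in the appendices.

\section{Problem Setup and Preliminaries}\label{S:setup}
For each $\theta\in\Theta$, let $X$ be a time-homogeneous Markov process with c\`adl\`ag paths in a Polish space. It has transition function $P_s$, invariant probability $\mu$ and initial law $\pi_0$. With $h$ measurable and $\R^n$-valued, the observation is
\[
dY_t=h(X_{t/\delta})\,dt+dW_t,\qquad Y_0=0,
\]
where $W$ is a Brownian motion independent of $X$. The objects $P_s,\mu,\pi_0,h$ depend on $\theta$, which we display only when needed. The true parameter is $\alpha$.

\subsection{Notation and assumptions}
Write $\bar f=\int f\,d\mu$ and $g=h-\bar h$. Let $X^*$ be a stationary version of $X$. The symbols $\bP,\bE$ refer to the hidden processes alone. We write $\|\cdot\|_r$ for $L^r$ norms, under $\mu$ in the case of functions. Matrices carry the Frobenius norm. Total variation is the supremum over events, and $\TV_T$ refers to paths on $[0,T]$. Constants $c$ may change from line to line.

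\begin{condition}[Ergodicity]\label{C:erg}
(i) $h\in L^2(\mu)$, and $\|P_sf-\bar f\|_2\to0$ as $s\to\infty$ for all $f\in L^2(\mu)$.

(ii) $X$ and $X^*$ can be coupled so that $\Delta_s=g(X_s)-g(X^*_s)$ and $D=(\int_0^\infty|\Delta_s|^2ds)^{1/2}$ satisfy $\bE D<\infty$.
\end{condition}

Part (ii) is void if $\pi_0=\mu$. No rate of mixing is assumed in (i).

\begin{condition}[Tail of the energy]\label{C:tail}
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\sqrt N\;\bP\Big(\frac1N\int_0^N|g(X^*_s)|^2ds>K\Big)=0 .
\]
\end{condition}

\begin{condition}[Diffusions]\label{C:diff}
$dX_s=b(X_s)ds+\sigma(X_s)dB_s$ in $\R^m$, with $b,\sigma$ locally Lipschitz, $\sigma\sigma^\top$ bounded and uniformly positive definite, and $b(x)\cdot x\to-\infty$ as $|x|\to\infty$. For some $p>0$ and $q>p+1$ we have $|h(x)|\le c(1+|x|)^p$ and $\bE|X_0|^q<\infty$.
\end{condition}

The standing assumption of \cite{PS14}, their Condition 2.1, implies Condition \ref{C:diff} with $p=1$ and $q=3$.

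\subsection{The limiting variances}
For $s\ge0$ put $\gamma(s)=\bE\Delta_s=\bE g(X_s)$, $C(s)=\bE[g(X_s^*)g(X^*_0)^\top]$ and $C(-s)=C(s)^\top$. Define
\[
u^2=\int_0^\infty|\gamma(s)|^2ds,\qquad v_L^2=\int_L^\infty|C(s)|^2ds,\qquad v=v_0 .
\]
Under Condition \ref{C:erg} we have $u\le\bE D<\infty$ and $C(s)\to0$, but $v$ may be infinite. The next proposition is proved in Appendix \ref{A:erg}.

\begin{proposition}\label{P:verify}
(a) Condition \ref{C:tail} holds if $h$ is bounded.

(b) Suppose that $h\in L^3(\mu)$ and that $\|P_sf-\bar f\|_2\le ce^{-\lambda s}\|f\|_2$ for some $\lambda>0$ and all $f\in L^2(\mu)$. Then Conditions \ref{C:erg}(i) and \ref{C:tail} hold, and $v<\infty$.

(c) Condition \ref{C:diff} implies Conditions \ref{C:erg} and \ref{C:tail}, and $v<\infty$.
\end{proposition}

\subsection{The likelihood}
Let $\mathbb P^\delta_\theta$ be the law of $Y$, and let $\Pb_\theta$ be the law of $t\mapsto\bar h_\theta t+W_t$. Their densities on $[0,t]$ with respect to Wiener measure are the likelihood $\phi_t^{\delta,\theta}[1]$ and the reduced likelihood $\bar\phi^{\delta,\theta}_t[1]$ of \cite{PS14}. Set
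\[
\Lambda_t=\phi_t^{\delta,\theta}[1]\big/\bar\phi_t^{\delta,\theta}[1],\qquad \ell_t=\log\Lambda_t .
\]
Under $\Pb=\Pb_\theta$, with expectation $\Eb$, the process $w_t=Y_t-\bar h_\theta t$ is a Brownian motion and $\Lambda$ is a martingale.

Fix $T$ and let $\mathcal H=L^2([0,T];\R^n)$, with norm $\|\cdot\|$. For $a\in\mathcal H$ put $w(a)=\int_0^Ta\cdot dw$ and $\cE(a)=\exp(w(a)-\|a\|^2/2)$. Conditioning on $X$ and using the Cameron--Martin formula gives $\Lambda_T=\bE\,\cE(g(X_{\cdot/\delta}))$. We use the chaos expansion
\begin{equation}\label{chaos}
\cE(a)=\sum_{k\ge0}J_k(a),\qquad \Eb[J_k(a)J_l(a')]=1_{k=l}\frac{\langle a,a'\rangle^k}{k!},
\end{equation}
where $J_k(a)$ is the $k$-fold iterated It\^o integral of $a$.

Let $\xi_t=g(X^*_{t/\delta})$ and $G=G_K=\{\|\xi\|^2\le K\}$. For an event $A$ of the hidden processes define
\[
\Lambda^A=\bE[1_A\cE(\xi)],\qquad \Sigma_A=\bE[1_A\,\xi\otimes\xi].
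\]
When $A$ is the sure event we write $\Lambda^*$ and $\Sigma$. Primes on $\xi$ and on events denote an independent copy, and $R=\langle\xi,\xi'\rangle$. The operator $\Sigma$ has kernel $C((t-r)/\delta)$, so under Condition \ref{C:erg}(i)
\begin{equation}\label{HS}
\|\Sigma\|_\op^2\le\|\Sigma\|_\HS^2=\bE R^2\le2T\delta\int_0^{T/\delta}|C(s)|^2ds\longrightarrow0 .
\end{equation}
By the ergodic theorem, $\|\xi\|^2\to T\|g\|_2^2$ in $L^1$. Hence
\begin{equation}\label{ui}
\bP(G^c)\to0\quad\text{and}\quad\bE[1_{G^c}\|\xi\|^2]\to0\qquad\text{if }K>T\|g\|_2^2 .
\end{equation}

\section{Asymptotics of the Likelihood Function}\label{S:clt}
The leading terms of $\Lambda_t-1$ are the $\Pb$-martingales
\[
M_t=\int_0^t\gamma(r/\delta)\cdot dw_r,\qquad
Q_t=\int_0^t\Big(\int_0^rC\big((r-r')/\delta\big)\,dw_{r'}\Big)\cdot dw_r .
\]
Note that $Q_T=\bE J_2(\xi)$.

\begin{theorem}[Likelihood CLT]\label{T:main}
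Assume Condition \ref{C:erg} at $\alpha$ and at $\theta$, and fix $T>0$. Let $\ell,u,v$ be those of $\theta$.

(i) If $v=\infty$, then $\ell_T/\sqrt\delta$ is not tight under $\mathbb P^\delta_\alpha$ along any sequence $\delta\downarrow0$.

(ii) If $v<\infty$ and Condition \ref{C:tail} holds at $\theta$, then
\begin{equation}\label{expansion}
\Eb\,|\Lambda_T-1-M_T-Q_T|=o(\sqrt\delta).
\end{equation}
Moreover, under $\mathbb P^\delta_\alpha$ and for every $t_0\in(0,T)$,
\begin{equation}\label{clt}
\ell_\cdot/\sqrt\delta\ \Rightarrow\ u\zeta+v\mathcal W_\cdot\qquad\text{in }C([t_0,T]).
\end{equation}
Here $\mathcal W$ is a Brownian motion and $\zeta$ is an independent standard normal variable. If $u=0$, one may take $t_0=0$. In particular $\ell_t/\sqrt\delta\Rightarrow N(0,u^2+tv^2)$ for $t>0$.
\end{theorem}

Combining this with Proposition \ref{P:verify} gives the following.

\begin{corollary}\label{Cor:main}
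(a) Under Condition \ref{C:erg} with $h_\theta$ bounded, \eqref{clt} holds if and only if $v<\infty$.

(b) Under Condition \ref{C:erg}, \eqref{clt} holds if the hidden process has an $L^2$ spectral gap and $h_\theta\in L^3(\mu_\theta)$.

(c) Under Condition \ref{C:diff} at $\alpha$ and $\theta$, \eqref{clt} holds with no further assumption.
\end{corollary}

\begin{remark}
Let $n=1$, let $X$ be reversible, and let $\varrho$ be the spectral measure of $g$. Then $C(s)=\int e^{-\lambda s}\varrho(d\lambda)$ for $s\ge0$, and
\[
v^2=\iint\frac{\varrho(d\lambda)\varrho(d\lambda')}{\lambda+\lambda'} .
\]
For a discrete spectrum this is the double series of \cite{PS14}. Expanding $\gamma$ in eigenfunctions likewise gives their $u^2$. Thus part (c) contains their theorem. It also covers the unbounded function $\max(x,\theta)$ used in their simulations.
\end{remark}

\begin{remark}
The criterion allows long memory. If $|C(s)|\asymp s^{-a}$ at infinity, then $v<\infty$ exactly when $a>1/2$, while integrability of $C$ requires $a>1$.
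\end{remark}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lemmas \ref{L:var} and \ref{L:layer}, applied at $\alpha$, give $\TV_T(\mathbb P^\delta_\alpha,\Pb_\alpha)\to0$. We may therefore work under $\Pb_\alpha$. Its density with respect to $\Pb$ is a positive continuous function of $w_T$ that does not depend on $\delta$.

(i) Take $K>T\|g\|_2^2$. The kernel of $\Sigma_G$ differs from $C((t-r)/\delta)$ by at most $\sup_t\bE[1_{G^c}|\xi_t|^2]$. This tends to zero by \eqref{ui}, since the $\xi_t$ have one fixed square integrable law. Integrating over $|t-r|\le L\delta$ gives
\[
\liminf_{\delta\downarrow0}\delta^{-1}\|\Sigma_G\|_\HS^2\ge2T\int_0^L|C(s)|^2ds\qquad\text{for every }L.
\]
So $\|\Sigma_G\|_\HS/\sqrt\delta\to\infty$ when $v=\infty$. Suppose $\ell_T/\sqrt\delta$ were tight along a sequence. Then $(\Lambda_T-1)/\sqrt\delta$ would be tight under $\Pb$, and so would $(\Lambda^*-1)/\sqrt\delta$ by Lemma \ref{L:layer}. This contradicts Lemma \ref{L:anti}.

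(ii) By Lemmas \ref{L:layer} and \ref{L:main}, the left side of \eqref{expansion} is at most $3\bP(G_K^c)+o(\sqrt\delta)$ for each large $K$. Divide by $\sqrt\delta$, let $\delta\downarrow0$, and then let $K\to\infty$. Condition \ref{C:tail} gives \eqref{expansion}.

The process $\Lambda-1-M-Q$ is a martingale. By Doob's inequality it is $o(\sqrt\delta)$ in $\Pb$-probability, uniformly on $[0,T]$. The same then holds for $\ell-M-Q$, because $\sup_t|M_t+Q_t|$ is of order $\sqrt\delta$. Lemma \ref{L:gauss} now gives \eqref{clt} under $\Pb$, jointly with $w$ and with a limit independent of $w$. Multiplying by the density of $\Pb_\alpha$, a fixed integrable function of $w_T$, therefore leaves the limit unchanged.
\end{proof}

\section{Long Horizons and Statistical Inference}\label{S:long}
Consistent estimation requires $T\to\infty$, and \cite{PS14,PS17} let $T$ grow only after $\delta\downarrow0$. We now take the two limits together. Throughout this section $\theta=\alpha$. Let $\mathcal K^\delta_T=\Eb[\Lambda^*\log\Lambda^*]$ be the relative entropy on $[0,T]$ of the stationary model with respect to the reduced one.

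\begin{theorem}[CLT at every horizon]\label{T:long}
Assume Condition \ref{C:diff} and $v>0$. Let $T=T(\delta)$ be any function bounded away from zero. Then $\mathcal K_T^\delta=\frac12\delta Tv^2(1+o(1))$, and under $\mathbb P^\delta_\alpha$
\[
\frac{\ell_T-\mathcal K^\delta_T}{\sqrt{\delta(u^2+Tv^2)}}\ \Rightarrow\ N(0,1)\qquad\text{as }\delta\downarrow0 .
\]
\end{theorem}

\begin{corollary}\label{Cor:TV}
Under the same assumptions, with $\Phi$ the standard normal distribution function,
\[
\lim_{\delta\downarrow0}\ \sup_{T>0}\Big|\TV_T(\mathbb P^\delta_\alpha,\Pb_\alpha)-\Big(2\Phi\big(\tfrac12v\sqrt{\delta T}\big)-1\Big)\Big|=0 .
\]
\end{corollary}

Thus, if $\delta T\to0$, every estimator and test has asymptotically the same law in the two models. If $\delta T\to\infty$, the models can be told apart with vanishing error.

\begin{proof}[Proof of Theorem \ref{T:long}]
First let $\pi_0=\mu$. Put $\eps=\sqrt\delta$ and $N=T/\delta$. In the fast time scale the observation is
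\begin{equation}\label{fast}
\tilde w_s=\eps^{-1}w_{\delta s}=\eps\int_0^sg(X_r)\,dr+\tilde W_s ,
\end{equation}
with $\tilde W$ a Brownian motion. Let $\pi_s$ be the law of $X_s$ given $\tilde w$ on $[0,s]$, and let $\hat g_s=\pi_s[g]$. The innovation $\nu_s=\tilde w_s-\eps\int_0^s\hat g_r\,dr$ is a Brownian motion, and \cite[Chapter 7]{LS}
\begin{equation}\label{innov}
\ell_T=\eps\int_0^N\hat g_s\cdot d\nu_s+\frac{\eps^2}2I_N,\qquad I_N=\int_0^N|\hat g_s|^2ds .
\end{equation}
Let $U_s=\int_0^sC(s-r)\,d\nu_r$, so that $\E|U_s|^2\to v^2$ as $s\to\infty$. By Lemma \ref{L:filter},
\[
\mathcal K^\delta_T=\tfrac12\eps^2\,\E I_N=\tfrac12\eps^4N(v^2+o(1)).
\]
By Lemmas \ref{L:filter} and \ref{L:conc},
\[
\frac{\ell_T-\mathcal K^\delta_T}{\eps^2\sqrt N}=\frac1{\sqrt N}\int_0^NU_s\cdot d\nu_s+o(1)\qquad\text{in }L^2 .
\]
By Brownian scaling, the first term on the right has the law of $\sqrt N\,Q_1$ with $1/N$ in place of $\delta$. It converges to $N(0,v^2)$ by Lemma \ref{L:gauss}. Since $\eps^4N=\delta T$, the stationary case is proved.

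For general $\pi_0$, pass to a subsequence on which $T$ converges in $(0,\infty]$. If the limit is finite, use \eqref{clt} and $\mathcal K_T^\delta=O(\delta)$. Suppose $T\to\infty$. The first bound of Lemma \ref{L:layer} says that $|\Lambda_T/\Lambda^*-1|$ has mean $O(\sqrt\delta)$ under the stationary model, uniformly in $T$. So the two laws of $Y$ merge in total variation, and $\ell_T-\log\Lambda^*$ is of order $\sqrt\delta=o(\sqrt{\delta T})$ in probability. The stationary case finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:TV}]
Both terms increase with $T$ and tend to zero at $T=1$. It therefore suffices to consider sequences with $T\ge1$ and $\delta T\to\tau\in[0,\infty]$. The distance equals the $\mathbb P_\alpha^\delta$-mean of $(1-e^{-\ell_T})_+$. By Theorem \ref{T:long}, $\ell_T\Rightarrow N(\tau v^2/2,\tau v^2)$ if $\tau<\infty$, and $\ell_T\to\infty$ in probability otherwise. In all cases the mean tends to $2\Phi(v\sqrt\tau/2)-1$.
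\end{proof}

\section{Two Counterexamples}\label{S:examples}
One might hope that $v<\infty$ is sufficient for every $h\in L^2(\mu)$. It is not, and the exponent in Corollary \ref{Cor:main}(b) cannot be lowered.

\begin{proposition}\label{P:OU}
Let $dX=-X\,ds+\sqrt2\,dB$ be stationary. There is a smooth nondecreasing $h\in\bigcap_{p<3}L^p(\mu)$ for which $\ell_1/\sqrt\delta$ is not tight, even when $\theta=\alpha$.
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For large increasing $N_j\ge2^j$, define
\[
q_j=\mu[r_j,\infty)=N_j^{-3/2}\log N_j,\qquad a_j=\sqrt{N_j}\,(\log N_j)^3,\qquad h(x)=\sum_ja_j\,\chi\big(r_j(x-r_j)\big).
\]
Then $r_j^2\le3\log N_j$, and $\|h\|_p\le\sum_ja_jq_j^{1/p}<\infty$ for $1\le p<3$. Choose the $N_j$ inductively so large that $r_j\ge2$, $\bar h\le1$, and $K_j=(1+\sum_{i<j}a_i)^2$ satisfies $e^{K_j}\le\log N_j$. Take $T=1$ and $\delta=1/N_j$, and drop the index $j$.

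Let $\tau$ be the first time that $X\ge r$. Put $A=\{\tau>N\}$ and $\beta=\bP(A^c)$. By the spectral gap, the time spent in $[r,\infty)$ during $[0,N]$ has mean $Nq$ and variance at most $2Nq$. Hence
\[
\beta\ge\frac{Nq}{Nq+2}\ge\frac{\log N}{3\sqrt N}.
\]
On $A$ we have $\|\xi\|^2\le K$. Since $|C(s)|\le e^{-|s|}\|g\|_2^2$, both $\|\Sigma\|_\op$ and $\|\Sigma\|_\HS^2$ are $O(1/N)$. Lemma \ref{L:var} gives $\Var\Lambda^A\le c(\log N)/N=o(\beta^2)$. Thus $\Lambda^A=1-\beta+o(\beta)$ in $\Pb$-probability.

We show that $\Lambda^{A^c}$ fails to make up the deficit. The process $Z_t=r(X_{\tau+t/r^2}-r)$ has $Z_0\ge0$, drift $-1-Z/r^2$ and diffusion coefficient $\sqrt2$. It is monotone in $Z_0$, and when started at $0$ it converges to a Brownian motion with drift as $r\to\infty$. So, given the past at time $\tau$, the event that $Z\ge1$ on $[1,2]$ has probability at least some $c_0>0$ independent of $j$. On this event and $\{\tau\le N-1\}$, for large $j$,
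\begin{equation}\label{spike}
\int_{\tau/N}^{(\tau+1)/N}\xi_t\,dt\ge\frac{ar^{-2}-1}N>\frac{2\log N}{\sqrt N}.
\end{equation}
By stationarity, $\bP(\tau\le N-1)\ge\beta/2$.

Let $\Omega_0$ be the set of paths on $[0,1]$ whose increments over intervals of length $1/N$ are all at most $N^{-1/2}\log N$ in modulus. Then $\Pb(w\in\Omega_0)\to1$. Under \eqref{spike}, the paths $W$ and $W+\int\xi$ cannot both lie in $\Omega_0$. By the Cameron--Martin formula and the independence of $W$ and $X$,
\[
\Eb[\Lambda^{A^c}1_{\Omega_0}(w)]=\mathbb P\Big(A^c,\ W+{\textstyle\int}\xi\in\Omega_0\Big)\le(1-c_0/4)\beta .
\]
Markov's inequality shows that $\Lambda^{A^c}\le(1-c_0/8)\beta$ with $\Pb$-probability bounded away from zero. Therefore $\sqrt N\,\ell_1\le-c\log N$ with $\Pb$-probability bounded away from zero. The same holds under $\mathbb P^\delta_\alpha$, by Lemma \ref{L:var}.
\end{proof}

The second example shows why Theorem \ref{T:long} is stated at the true parameter.

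\begin{proposition}\label{P:wrong}
For every $a>0$ there is a stationary model satisfying Condition \ref{C:diff} at $\alpha$ and $\theta$, with bounded Lipschitz observation functions, such that for $T=\delta^{-a}$
\[
(\ell_T-T/2)/\sqrt T\Rightarrow N(0,1)\qquad\text{under }\mathbb P^\delta_\alpha .
\]
In particular, no centering makes $\ell_T/\sqrt{\delta T}$ tight.
\end{proposition}

\begin{proof}
Choose $\kappa>0$ with $\kappa(1+a)<a/2$. For both parameters take $m=n=1$, $\sigma=\sqrt2$ and $b(x)=-x(1+x^2)^{\kappa/2-1}$. Then $|b|\le1$, and $\mu$ has density proportional to $\exp(-(1+x^2)^{\kappa/2}/\kappa)$. Let $h_\alpha\equiv1$ and $h_\theta(x)=\max(-1,\min(x,1))$, so that $\bar h_\theta=0$. Put $N=T/\delta$.

Started above $3N$, the process stays above $1$ during $[0,N]$ with probability tending to one. Hence $\bP(X\ge1\text{ on }[0,N])\ge e^{-cN^\kappa}$, which gives $\phi_T^{\delta,\theta}[1]\ge e^{-cN^\kappa}\phi^{\delta,\alpha}_T[1]$. On the other hand, $\phi_T^{\delta,\theta}[1]/\phi^{\delta,\alpha}_T[1]$ has mean one under $\mathbb P^\delta_\alpha$. Finally $\bar\phi_T^{\delta,\theta}[1]=1$, $\log\phi_T^{\delta,\alpha}[1]=T/2+W_T$ and $N^\kappa=o(\sqrt T)$. So $\ell_T=T/2+W_T+o(\sqrt T)$ in probability.
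\end{proof}

\section{Conclusions and Open Questions}\label{S:concl}
The likelihood CLT is governed by the $L^2$ norm of the covariance function, and needs no spectral structure. For bounded $h$ the criterion is exact. Under a spectral gap the critical moment is the third. For diffusions, the reduced model is valid precisely on horizons $T\ll1/\delta$.

Conditions \ref{C:erg}(ii) and \ref{C:tail} are sufficient, and we do not claim that they are necessary. An exact criterion for general unbounded $h$ remains open. It is also open whether exponential mixing restores the long-horizon CLT at a wrong parameter.

\appendix
\section{Lemmas for Theorem \ref{T:main}}\label{A:main}
Condition \ref{C:erg} is assumed in this appendix. Limits are taken as $\delta\downarrow0$ with $T$ fixed.

\begin{lemma}\label{L:var}
For any event $A$ we have $\|\bE[1_A\xi]\|^2\le\bP(A)\|\Sigma\|_\op$. If $A\subset G_K$, then under $\Pb$
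\[
\Var\Lambda^A\le\|\Sigma\|_\op+e^K\|\Sigma\|_\HS^2 .
\]
Consequently $\Eb|\Lambda^*-1|\to0$.
\end{lemma}

\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality applied to $\bE[1_A\langle a,\xi\rangle]$ with $\|a\|=1$. By \eqref{chaos}, $\Var\Lambda^A=\bE[1_A1_{A'}(e^R-1)]$. On $A\cap A'$ we have $|R|\le K$, so $e^R-1\le R+e^KR^2$. Also $\bE[1_A1_{A'}R]=\|\bE[1_A\xi]\|^2$. This proves the second bound. Finally, $\Eb|\Lambda^*-1|\le2\bP(G^c)+(\Var\Lambda^G)^{1/2}$, which tends to zero by \eqref{HS} and \eqref{ui}.
\end{proof}

\begin{lemma}[Initial layer]\label{L:layer}
For all $T$ and $\delta$ we have $\Eb|\Lambda_T-\Lambda^*|\le\sqrt\delta\,\bE D$. For fixed $T$ we have $\Eb|\Lambda_T-\Lambda^*-M_T|=o(\sqrt\delta)$.
\end{lemma}

\begin{proof}
For $a,f\in\mathcal H$ let $\mathcal D(a,f)=\cE(a)(w(f)-\langle a,f\rangle)$. Under the measure $\cE(a)\,d\Pb$, the variable $Z=w(f)-\langle a,f\rangle$ has law $N(0,\|f\|^2)$, and $\cE(a+f)/\cE(a)=e^{Z-\|f\|^2/2}$. Therefore
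\begin{gather*}
\Eb|\cE(a+f)-\cE(a)|\le\|f\|,\qquad\Eb|\mathcal D(a,f)|\le\|f\|,\\
\Eb|\cE(a+f)-\cE(a)-\mathcal D(a,f)|\le2\min(\|f\|,\|f\|^2).
\end{gather*}
Apply this with $a=\xi$ and $f=\Delta_{\cdot/\delta}$, for which $\|f\|\le\sqrt\delta D$. The first claim follows. By dominated convergence, $\Lambda_T-\Lambda^*=\bE\mathcal D(\xi,f)+o(\sqrt\delta)$ in $L^1(\Pb)$. Since $M_T=\bE w(f)$, it remains to show that
\[
\delta^{-1/2}\,\bE[\mathcal D(\xi,f)-w(f)]\to0\qquad\text{in }L^1(\Pb).
\]
Regard the left side as a linear function of $\Delta\in L^1(\bP;L^2(\R_+))$, with $\xi$ unchanged. It has norm at most $2$. By density we may take $\Delta=1_A\varphi$, with $A$ an event and $\varphi\in L^2(\R_+)$ deterministic.

Put $f_0=\varphi(\cdot/\delta)$, so that $\|f_0\|=O(\sqrt\delta)$. The event $A\setminus G$ contributes at most $2\|f_0\|\bP(G^c)$ to the $L^1$ norm of the expectation. The event $A\cap G$ contributes
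\[
w(f_0)\big(\Lambda^{A\cap G}-\bP(A\cap G)\big)-\bE[1_{A\cap G}\,\cE(\xi)\langle\xi,f_0\rangle],
\]
whose $L^1$ norm is at most $\|f_0\|\big((\Var\Lambda^{A\cap G})^{1/2}+\|\Sigma\|_\op^{1/2}\big)$. Both contributions are $o(\sqrt\delta)$, by Lemma \ref{L:var}, \eqref{HS} and \eqref{ui}.
\end{proof}

\begin{lemma}[Stationary expansion]\label{L:main}
If $v<\infty$ and $K>T\|g\|_2^2$, then
\[
\Eb|\Lambda^*-1-Q_T|\le3\bP(G^c)+o(\sqrt\delta).
\]
\end{lemma}

\begin{proof}
We may assume $g\ne0$. Write $\Sigma=\Sigma_1+\Sigma_2$, where $\Sigma_1$ keeps the part of the kernel with $|t-r|\le L\delta$. With $\lambda_L=4L\|g\|_2^2$, Young's inequality and direct integration give
\begin{equation}\label{split}
\|\Sigma_1\|_\op\le\tfrac12\lambda_L\delta,\qquad\|\Sigma_2\|_\HS^2\le2T\delta v_L^2 .
\end{equation}
Since $v_L\to0$ as $L\to\infty$, it follows that $\|\Sigma\|_\op=o(\sqrt\delta)$. By \eqref{chaos} and $\bE\xi=0$,
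\[
\Lambda^*-1-Q_T=\big(\Lambda^{G^c}-\bP(G^c)\big)-w\big(\bE[1_{G^c}\xi]\big)-\bE[1_{G^c}J_2(\xi)]+\rho,
\qquad\rho=\sum_{k\ge3}\bE[1_GJ_k(\xi)].
\]

\emph{Step 1: the first three terms.} The first has $L^1$ norm at most $2\bP(G^c)$. By Lemma \ref{L:var}, the second has $L^1$ norm at most $\bP(G^c)+\|\Sigma\|_\op$. The third has second moment $\frac12\|\Sigma_{G^c}\|_\HS^2$. Since $0\le\Sigma_{G^c}\le\Sigma$,
\[
\|\Sigma_{G^c}\|_\HS^2\le\tr(\Sigma_{G^c}\Sigma)\le\|\Sigma_1\|_\op\,\bE[1_{G^c}\|\xi\|^2]+\|\Sigma\|_\HS\|\Sigma_2\|_\HS\le o(\delta)+2T\delta\,vv_L .
\]
As $L$ is arbitrary, this is $o(\delta)$.

For the last term, \eqref{chaos} gives $\Eb\rho^2\le e^K\bE[1_G1_{G'}|R|^3]$. We must show that this is $o(\delta)$. Fix $\eta>0$ and choose $L$ with $8Tv_L^2\le\eta$.

\emph{Step 2: removing the large eigenvalues.} Let $\Pi$ be the spectral projection of $\Sigma$ onto $[0,\lambda_L\delta]$, and let $\Pi^\perp$ be its complement, which has finite rank. Then $\lambda_L\delta\|\Pi^\perp\|_\HS\le\|\Sigma\Pi^\perp\|_\HS$. By \eqref{split},
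\[
\|\Sigma\Pi^\perp\|_\HS\le\|\Sigma_1\|_\op\|\Pi^\perp\|_\HS+\|\Sigma_2\|_\HS\le\tfrac12\|\Sigma\Pi^\perp\|_\HS+\|\Sigma_2\|_\HS .
\]
Hence $\bE\langle\xi,\Pi^\perp\xi'\rangle^2=\|\Sigma\Pi^\perp\|_\HS^2\le\eta\delta$.

\emph{Step 3: martingale approximation.} For a bounded centered function $f$ and $S>0$, put
\[
y_t=1_{t\ge S\delta}\big(f(X^*_{t/\delta})-P_Sf(X^*_{t/\delta-S})\big),\qquad z=\xi-y .
\]
Then $\bE\|z\|^2\le T(\|g-f\|_2+\|P_Sf\|_2)^2+S\delta\|g\|_2^2$. By Condition \ref{C:erg}(i) we can choose $f$, and then $S$, so that $\lambda_L\bE\|z\|^2\le\eta$ for small $\delta$. Since $\xi'$ is independent of $z$,
\[
\bE\langle z,\Pi\xi'\rangle^2=\bE\langle z,\Pi\Sigma\Pi z\rangle\le\eta\delta .
\]
For $a\in\mathcal H$, let $\Gamma_k$ be the integral of $a\cdot y$ over $\mathcal I_k=[kS\delta,(k+1)S\delta)\cap[0,T]$. It is determined by $X^*$ up to time $(k+1)S$, and it has mean zero given $X^*$ up to time $(k-1)S$. So the even terms and the odd terms each form a martingale difference sequence. Also $|\Gamma_k|\le2\|f\|_\infty\sqrt{S\delta}\,\|a1_{\mathcal I_k}\|$. Burkholder's inequality gives
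\begin{equation}\label{fourth}
\bE\langle y,a\rangle^4\le c\,\|f\|_\infty^4S^2\delta^2\|a\|^4 .
\end{equation}

\emph{Step 4: conclusion.} Write $R=R_1+R_2$, where
\[
R_1=\langle\xi,\Pi^\perp\xi'\rangle+\langle z,\Pi\xi'\rangle,\qquad R_2=\langle y,\Pi\xi'\rangle .
\]
Steps 2 and 3 give $\bE R_1^2\le4\eta\delta$. Applying \eqref{fourth} conditionally on $\xi'$ gives $\bE[1_{G'}R_2^4]=O(\delta^2)$. On $G\cap G'$ we have $|R|\le K$. Distinguishing which of $|R_1|,|R_2|$ is larger, we get $|R|^3\le4KR_1^2+8|R_2|^3$ there. Thus
\[
\bE[1_G1_{G'}|R|^3]\le16K\eta\delta+O(\delta^{3/2}),
\]
and $\eta$ was arbitrary.
\end{proof}

\begin{lemma}\label{L:gauss}
If $v<\infty$, then under $\Pb$
\[
(M_T/\sqrt\delta,\ Q/\sqrt\delta,\ w)\Rightarrow(u\zeta,\ v\mathcal W,\ w),
\]
with independent components and with the uniform topology on paths. Also $\sup_{t_0\le t\le T}|M_T-M_t|=o(\sqrt\delta)$ in probability for each $t_0>0$.
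\end{lemma}

\begin{proof}
We have $Q_t/\sqrt\delta=\int_0^tU^\delta_r\cdot dw_r$, where $U^\delta_r=\delta^{-1/2}\int_0^rC((r-r')/\delta)\,dw_{r'}$ is a centered Gaussian process. It satisfies
\[
\Eb|U^\delta_r|^2=v^2-v^2_{r/\delta},\qquad\big|\Eb[U_r^\delta(U^\delta_{r'})^\top]\big|\le v\,v_{|r-r'|/\delta}.
\]
The covariance of $|U^\delta_r|^2$ and $|U^\delta_{r'}|^2$ is twice the square of the last left side. So $\int_0^t|U_r^\delta|^2dr\to tv^2$ and $\int_0^tU^\delta_r\,dr\to0$ in $L^2$. The martingale CLT \cite[Theorem 7.1.4]{EK} gives the joint limit of $(Q/\sqrt\delta,w)$.

Let $t_\delta=\sqrt\delta$. The variable $M_{t_\delta}/\sqrt\delta$ is Gaussian with variance tending to $u^2$. By Doob's inequality, $\sup_{t\ge t_\delta}|M_t-M_{t_\delta}|=o(\sqrt\delta)$ in $L^2$. Now replace $w$ by $w_{\cdot\vee t_\delta}-w_{t_\delta}$ in $(Q/\sqrt\delta,w)$. The pair becomes independent of $M_{t_\delta}$. The mean square of its uniform change is at most $c\,(t_\delta+\int_0^Tv_{r/\delta}^2dr)$, which tends to zero. This proves the independence of $\zeta$.
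\end{proof}

\begin{lemma}[Anticoncentration]\label{L:anti}
For each $K$ there is $c_K>0$ such that, for all $\delta$,
\[
\Pb\big(|\Lambda^*-1|\ge\|\Sigma_G\|_\HS/16\big)\ge c_K .
\]
\end{lemma}

\begin{proof}
Let $\varsigma=\|\Sigma_G\|_\HS$, which we may assume positive, and call the probability $\beta$. Let $\psi$ be a centered Gaussian vector in $\mathcal H$, independent of everything else, with the trace class covariance $\Sigma_G/(2\varsigma)$. Its eigenvalues $b_i$ satisfy $\sum b_i^2=1/4$.

Put $w^\pm=w\pm\int_0^\cdot\psi$. By \eqref{chaos}, the density of $w^\pm$ with respect to Wiener measure has second moment
\[
\E e^{\langle\psi,\psi'\rangle}=\prod_i(1-b_i^2)^{-1/2}\le2,
\]
where $\psi'$ is an independent copy of $\psi$. Regard $\Lambda^*$ as a function of the path. By Cauchy--Schwarz, each of the events $|\Lambda^*(w^\pm)-1|\ge\varsigma/16$ has probability at most $\sqrt{2\beta}$. On the other hand,
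\[
\Lambda^*(w^+)+\Lambda^*(w^-)-2\Lambda^*(w)=\bE\big[\cE(\xi)(2\cosh\langle\xi,\psi\rangle-2)\big]\ge\Xi:=\bE[1_G\,\cE(\xi)\langle\xi,\psi\rangle^2].
\]
The mean of $\Xi$ over $(w,\psi)$ is $\tr(\Sigma_G^2)/(2\varsigma)=\varsigma/2$. Its second moment is at most $3e^K(\varsigma/2)^2$, by \eqref{chaos} and the Gaussian fourth moment formula. The Paley--Zygmund inequality shows that $\Xi>\varsigma/4$ with probability at least $e^{-K}/12$. On that event, one of the three values of $\Lambda^*$ differs from $1$ by at least $\varsigma/16$. Hence $\beta+2\sqrt{2\beta}\ge e^{-K}/12$.
\end{proof}

\section{Proof of Proposition \ref{P:verify}}\label{A:erg}
Part (a) is immediate.

(b) Only Condition \ref{C:tail} needs proof. The operator $f\mapsto P_sf-\bar f$ has norm at most $2$ on $L^1(\mu)$. By interpolation, its norm on $L^{3/2}(\mu)$ decays exponentially. So for $f=|g|^2-\|g\|_2^2$, the function $F=\int_0^\infty P_sf\,ds$ lies in $L^{3/2}(\mu)$. The process $F(X^*_N)-F(X_0^*)+\int_0^Nf(X^*_s)ds$ is a martingale with stationary increments in $L^{3/2}$. Burkholder's inequality over unit steps gives $\bE|\int_0^Nf(X^*_s)ds|^{3/2}\le cN$ for $N\ge1$. The probability in Condition \ref{C:tail} is therefore at most $c(K-\|g\|_2^2)^{-3/2}N^{-1/2}$ for large $K$.

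(c) Put $V(x)=1+|x|$ and $\beta_\pi(s)=\TV(\pi P_s,\mu)$. We write $\beta_x$ when $\pi$ is a point mass. We use two published results.

First, under Condition \ref{C:diff}, \cite[Proposition 1]{PaVe} gives the following; see Proposition 3 and Remark 2 there for its hypotheses in the elliptic case.
\begin{equation}\label{PV}
\mu[V^k]<\infty,\quad\sup_sP_sV^k\le c_kV^{k+3}\quad(k>0),\qquad\beta_x(s)\le c_kV(x)^{2k+1}(1+s)^{-k}\quad(k\ge2).
\end{equation}
Second, for any initial law $\pi$ there is a coupling of $X$ with $X^*$ such that
\begin{equation}\label{maxc}
\bP(X_s\ne X^*_s\text{ for some }s\ge j)=\beta_\pi(j),\qquad j=0,1,2,\dots
\end{equation}
This is Goldstein's maximal coupling \cite{Goldstein}, applied to the successive unit segments of the paths.

By Cauchy--Schwarz, $|P_sf(x)-\bar f|^2\le2\beta_x(s)(P_s|f|^2(x)+\|f\|_2^2)$. With \eqref{PV}, this shows that for $f$ of polynomial growth and $r<\infty$,
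\begin{equation}\label{decay}
\|P_sf-\bar f\|_r\le c(1+s)^{-2},
\end{equation}
where $c$ depends on $f$ only through its growth bound. This gives $v<\infty$, and Condition \ref{C:erg}(i) follows by density. It also gives $\Var\int_0^N|g(X_s^*)|^2ds\le cN$, so Condition \ref{C:tail} follows from Chebyshev's inequality.

For Condition \ref{C:erg}(ii), let $\pi$ be carried by $\{V\le i\}$ and use the coupling \eqref{maxc}. For $k\ge3$, H\"older's inequality and \eqref{PV} give
\[
\bE D^2\le\sup_s\|\Delta_s\|_{2k}^2\sum_{j\ge0}\beta_\pi(j)^{1-1/k}\le c\,i^{2p+3/k}\sum_{j\ge0}\min\Big(1,\frac{i^{2+1/k}}{1+j}\Big)^{k-1}\le c\,i^{2p+2+4/k}.
\]
So $\bE D\le c\,i^q$ for $k$ large. Apply this to $\pi_0$ conditioned on each shell $\{i-1<V\le i\}$, and mix the resulting couplings. Then $\bE D\le c\,\bE V(X_0)^q<\infty$. \qed

\section{Estimates on the Filter, Uniform in Time}\label{A:filter}
Here Condition \ref{C:diff} holds, $\pi_0=\mu$, and the notation is that of \eqref{fast} and \eqref{innov}. The symbol $\E$ refers to the joint law of $X$ and $\tilde W$.

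\begin{lemma}\label{L:filter}
We have $\sup_t\|\hat g_t\|_4\le c\eps$, and $\sup_t\|\eps^{-1}\hat g_t-U_t\|_2\to0$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
Write $\cov_s(f,g)=\pi_s[fg^\top]-\pi_s[f]\pi_s[g]^\top$. Let $f$ have polynomial growth. The Fujisaki--Kallianpur--Kunita equation \cite[Theorem 8.1]{LS}, applied to the martingale $s\mapsto P_{t-s}f(X_s)$, reads
\begin{equation}\label{FKK}
\pi_t[f]=\bar f+\eps\int_0^t\cov_s(P_{t-s}f,g)\,d\nu_s .
\end{equation}
By Jensen's and H\"older's inequalities and \eqref{decay},
\[
\|\cov_s(P_rf,g)\|_4\le2\|P_rf-\bar f\|_8\|g\|_8\le c(1+r)^{-2}.
\]
The Burkholder and Minkowski inequalities then give $\sup_t\|\pi_t[f]-\bar f\|_4\le c\eps$, where $c$ depends only on the growth bound of $f$. Taking $f=g$ proves the first claim.

By \eqref{PV}, the functions $P_rg$ and $(P_rg)g^\top$ have growth bounds uniform in $r$. The $\mu$-mean of the latter is $C(r)$. Hence
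\[
\sup_s\|\cov_s(P_rg,g)-C(r)\|_2\le c\min\big(\eps,(1+r)^{-2}\big).
\]
The second claim follows from \eqref{FKK} with $f=g$ and the It\^o isometry.
\end{proof}

\begin{lemma}\label{L:conc}
We have $\sup_{N\ge1}N^{-1}\Var I_N\to0$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
For a law $\pi$ with all moments, let $\Psi_t(\pi)$ be the mean of $I_t$ when both the signal and the filter start from $\pi$. Let $L^\pi$ be the density of the observation on $[0,t]$ with respect to Wiener measure. As in \eqref{innov}, $\frac12\eps^2\Psi_t(\pi)=\E\log L^\pi(\tilde w)$.

\emph{Step 1: continuity of $\Psi_t$, uniformly in $t$ and $\eps$.} Take any coupling of processes $X,X'$ started from $\pi,\pi'$. Put $x=\eps g(X)$ and $x'=\eps g(X')$, as elements of $L^2([0,t];\R^n)$. Let $\tilde w,\tilde w'$ be the observations built with the same independent noise. Since relative entropy is nonnegative,
\[
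\E\log L^\pi(\tilde w)\ge\E\log L^{\pi'}(\tilde w).
\]
By Bayes' formula, $L^{\pi'}(\tilde w)/L^{\pi'}(\tilde w')$ is the integral of $a\mapsto e^{\langle a,x-x'\rangle}$ against the conditional law of $x'$ given $\tilde w'$. Jensen's inequality gives
\[
\log L^{\pi'}(\tilde w)\ge\log L^{\pi'}(\tilde w')+\big\langle\E[x'\mid\tilde w'],\,x-x'\big\rangle .
\]
Take expectations, and then exchange the roles of $\pi$ and $\pi'$. We obtain
\[
|\Psi_t(\pi)-\Psi_t(\pi')|\le2\int_0^\infty\big(\|g(X_s)\|_2+\|g(X'_s)\|_2\big)\|g(X_s)-g(X_s')\|_2\,ds .
\]
Now let $\pi'=\mu$ and use the coupling \eqref{maxc}. By H\"older's inequality and \eqref{PV}, the right side is at most $c\,\pi[V^{4p+3}]^{1/2}\sum_j\beta_\pi(j)^{1/4}$. We have both $\beta_\pi(j)\le\TV(\pi,\mu)$ and $\beta_\pi(j)\le c\,\pi[V^{33}](1+j)^{-16}$. Using the geometric mean of these two bounds gives
\begin{equation}\label{cont}
|\Psi_t(\pi)-\Psi_t(\mu)|\le c\,\pi[V^{4p+33}]\,\TV(\pi,\mu)^{1/8}.
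\end{equation}

\emph{Step 2: the filter stays close to $\mu$.} The quantity $\E\,\TV(\pi_s,\mu)$ is the distance between the law of $(X_s,\tilde w|_{[0,s]})$ and the product of its marginals. Fix $S>0$ and delete the drift in \eqref{fast} during $[(s-S)_+,s]$. Conditioning on $X$ shows that this changes each of the two laws by at most $\frac12\eps\sqrt S\|g\|_2$. After the deletion, the Markov property bounds their distance by $\int\beta_x(S)\mu(dx)$. Let $\eps\downarrow0$ and then $S\to\infty$, to get $\sup_s\E\,\TV(\pi_s,\mu)\to0$.

Since $\E(\pi_s[V^k]^4)\le\mu[V^{4k}]$, Cauchy--Schwarz and \eqref{cont} yield
\begin{equation}\label{small}
\sup_{s,t}\|\Psi_t(\pi_s)-\Psi_t(\mu)\|_2\to0 .
\end{equation}

\emph{Step 3: martingale decomposition.} Let $\mathcal Y_s$ be the observation filtration. Given $\mathcal Y_s$, the future of the signal and of the observation increments follows the same model with initial law $\pi_s$. Thus $\E[I_N\mid\mathcal Y_s]=I_s+\Psi_{N-s}(\pi_s)$.

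Divide $[0,N]$ into $\lceil N\rceil$ intervals $[s,s']$ of length at most one. The increment of this martingale over $[s,s']$ equals $Z-\E[Z\mid\mathcal Y_s]$, where
\[
Z=\int_s^{s'}|\hat g_r|^2dr+\Psi_{N-s'}(\pi_{s'})-\Psi_{N-s'}(\mu).
\]
By Lemma \ref{L:filter} and \eqref{small}, $\|Z\|_2\to0$ uniformly in $s,s'$ and $N$. Summing the variances of the increments proves the lemma.
\end{proof}

\end{document}
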